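# Proof of a resistive dissipative phase in a Luttinger liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the bosonised action of an incommensurate XXZ chain coupled to independent ohmic or subohmic baths, with exponent $0<s\le1$. Variational, numerical and renormalisation group studies predict a dissipative phase with propagator $1/(q^2+\alpha|\omega|^s)$. We prove this form, up to constant factors, at strong coupling for every Luttinger parameter $K$, uniformly in a small time step. We also prove it at every nonzero coupling when $K$ is small. In these regimes the spin stiffness vanishes, an ohmic bath gives a finite resistivity, and a subohmic bath gives an insulator. On the unit space-time lattice used in simulations, the strong coupling result holds for $K<\pi/(2\ln3)$ but is false for large $K$, where the chain remains a perfect conductor at all couplings.

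A slow bath can freeze a single quantum degree of freedom. Its effect on an interacting one-dimensional conductor has been studied by perturbative renormalisation [1] and quantum Monte Carlo [2]. Majumdar, Foini, Giamarchi and Rosso [3] simulated the bosonised action of an XXZ chain with local ohmic baths at $K=0.55$ and $0.75$. They found a Kosterlitz-Thouless (KT) transition from the Luttinger liquid (LL) to a dissipative phase. They described this phase by a variational propagator, from which they inferred zero stiffness and finite resistivity. The variational method was later applied to subohmic baths, where it predicts an insulator [4]. A truncated functional renormalisation group gives the same propagator [5]. To our knowledge, none of these transport properties has been proved.

The difficulty is that transport is governed by the field $\phi$, while the bath sees only $e^{2i\phi}$. A slip of $\phi$ by $\pi$ is invisible to the bath and is absent from a Gaussian treatment. Long-range order of $e^{2i\phi}$, or an infrared bound on its correlations, does not by itself control such slips. Here we bound the propagator of $\phi$ in the full action.

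*Bosonised action*: The sites are $z=(x,\tau)$, with $x\in\mathbb Z/L\mathbb Z$ and $\tau\in\delta\mathbb Z/\beta\mathbb Z$, where $0<\delta\le1$ is the time step. With $\nabla$ denoting nearest-neighbour differences, the action is

$$
S=\frac{\delta}{2\pi K}\sum_z\Big[\frac{(\nabla_\tau\phi)^2}{u\delta^2}+u(\nabla_x\phi)^2\Big]-\frac{\alpha\delta^2}{4\pi^2}\sum_x\sum_{\tau\ne\tau'}D(\tau-\tau')\cos\big(2\phi(x,\tau)-2\phi(x,\tau')\big).\tag{1}
$$

The kernel is even, is periodised on the torus, and satisfies

$$
d_-\le(1+|\tau|)^{1+s}D(\tau)\le d_+\qquad(\tau\neq0)\tag{2}
$$

for constants $d_\pm>0$. The model simulated in [3] has $\delta=u=s=1$ and $D(\tau)=1/(\tau^2-\frac14)$. Continuous time corresponds to $\delta\to0$.

We write $G(q,\omega)$ for any limit point, as $L,\beta\to\infty$, of

$$
\frac1{L\beta}\Big\langle\Big|\delta\sum_z e^{i(qx+\omega\tau)}\phi(z)\Big|^2\Big\rangle ,\tag{3}
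$$

taken along allowed momenta converging to $(q,\omega)$. Taking $q=0$ exactly is permitted. As in [3], the stiffness and the imaginary-frequency conductivity are

$$
\rho_s=\lim_{\omega\to0}\frac{\omega^2G(0,\omega)}{\pi^2},\qquad \sigma(i\omega)=\frac{e^2}{\pi^2\hbar}\,\omega\,G(0,\omega).\tag{4}
$$

*Methods*: A lower bound on $G$ follows from the usual Mermin-Wagner argument. For the upper bound, we show that the variance of a linear function of $\phi$ is at most the error made in estimating it from certain noisy observations. We then construct an estimator scale by scale.

The comparison rests on the inequalities of Ginibre [6] and of Messager, Miracle-Solé and Pfister [7]. Garban and Spencer [8] combined the latter with Bayesian inference to prove order in the XY model, and credit this use of it to Fröhlich. Multiscale estimators for group synchronisation appear in [9], and the reconstruction of a real field from its values modulo a period is studied in [10].

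Two ingredients are specific to our problem. First, we use collective, adaptive observations of whole time intervals. Observing each bond separately, as in [8], would give information proportional to $D^2$, which decays too fast. Second, our estimator recovers the real field, including its phase slips, with an error of the optimal order at low frequency. All proofs are in the Supplementary Material.

*Results*: Fix $0<s\le1$, $u>0$ and $d_\pm$. Constants may depend on these and on $K$.

**Theorem 1.** *There are $K_0>0$, $\delta_0(K)>0$ and $\alpha_0(K)<\infty$ with the following property. Suppose that one of these conditions holds:*

* *(a) $K>0$ is arbitrary, $\delta\le\delta_0$ and $\alpha\ge\alpha_0$;*
* *(b) $\delta=u=1$, $K<\pi/(2\ln3)\simeq1.43$ and $\alpha\ge\alpha_0$;*
* *(c) $K\le K_0$, while $\delta\le1$ and $\alpha>0$ are arbitrary.*

*Then there are $c_1,c_2,\omega_0>0$ such that, for $|q|\le\pi$ and $0<|\omega|\le\omega_0$,*

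$$
\frac{c_1}{q^2+\alpha|\omega|^s}\le G(q,\omega)\le\frac{c_2}{q^2+\alpha|\omega|^s}.\tag{5}
$$

*Moreover, $\langle(\phi(z)-\phi(z'))^2\rangle$ is bounded uniformly in $z,z'$ in infinite volume. The constants are independent of $\delta$. In cases (a) and (b), $c_1$ and $c_2$ are also independent of $\alpha$.*

Case (b) contains both values of $K$ simulated in [3], as well as the free-fermion value $K=1$. Some restriction on $K$ is necessary on that lattice.

**Theorem 2.** *Let $\delta=u=1$, and take the limit along square tori of even side. There is a universal $K_1$ such that, for $K\ge K_1$ and every $\alpha\ge0$, the propagator is at least half its value at $\alpha=0$. In particular, $\liminf_{\omega\to0}\omega^2G(0,\omega)/\pi^2\ge K/2\pi$.*

*Transport properties*: Under the assumptions of Theorem 1, Eqs. (4) and (5) give

$$
\rho_s=0,\qquad c_1\frac{\omega^{1-s}}{\alpha}\le\frac{\pi^2\hbar}{e^2}\,\sigma(i\omega)\le c_2\frac{\omega^{1-s}}{\alpha}\qquad(0<\omega\le\omega_0).\tag{6}
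$$

For an ohmic bath, the conductivity stays bounded away from both zero and infinity in the DC limit. At strong coupling the resistivity is of order $\alpha$. For a subohmic bath, the conductivity vanishes as $\omega^{1-s}$, which establishes the bath-induced localisation proposed in [3,4]. The dynamical exponent read from (5) is $2/s$. The susceptibility keeps its bare value $K/\pi u$, by Eq. (S1) below.

*Discussion*: Theorems 1(a) and 2 show that the time step matters at large $K$. On a coarse time lattice, slips by $\pi$ are cheap and prevent the dissipative phase however strong the bath is. A finer step restores the phase. Simulations at large $K$ must therefore refine the time lattice.

Several questions remain open here. We do not treat the KT critical point or intermediate couplings. The constants $\alpha_0$ and $K_0$ are not explicit, whereas the predicted weak coupling threshold is $K=1-s/2$ [4,5]. We bound the DC conductivity without proving that its limit exists. Finally, the theorems concern the action (1), and its derivation from the spin chain is taken from [3].

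*Conclusion*: The dissipative phase of the bosonised chain exists beyond the Gaussian approximation, and its propagator has the predicted exponents. Strong local baths make the chain resistive or insulating at every $K$, provided that time is resolved finely enough. For small $K$, arbitrarily weak baths suffice.

# Supplementary Material

## 1. Correlation inequalities

Set $\theta=2\phi$. Then

$$
S=\tfrac12\sum_e b_e(\nabla_e\theta)^2-\sum_{\{z,z'\}}J(z,z')\cos(\theta(z)-\theta(z')).
$$

Vertical (time) bonds have $b_\tau=1/(4\pi Ku\delta)$ and horizontal bonds have $b_x=u\delta/(4\pi K)$. The second sum runs over pairs in the same column, with $J=\alpha\delta^2D/2\pi^2$.

A *free box* is a rectangle of $w$ columns and duration $\ell$, carrying only the terms of $S$ inside it, with $D$ not periodised. We write $\bar\theta_P$ for the average of $\theta$ over $P$, and $\|\cdot\|_p$ for the $L^p$ norm. The global shift of $\theta$ is removed by fixing one site when needed.

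The following lemma collects known arguments: (i) follows [6,7], and (ii) follows [11].

**Lemma 1.** *Let $X_i$, $X'_j$ and $h$ be real linear forms in $\theta$, and consider the weights*

$$
W=e^{-\frac12\sum b_iX_i^2+\sum J_j\cos X'_j},\qquad \tilde W=e^{-\frac12\sum\tilde b_i(X_i-y_i)^2+\sum\tilde J_j\cos(X_j'-\psi_j)} .
$$

*Assume that $0\le\tilde b_i\le b_i$, that $|\tilde J_j|\le J_j$, and that the Gaussian parts are nondegenerate. The $X_j'$ may also contain integer multiples of auxiliary angles, integrated over the circle. Then:*

* *(i) $\langle h^2\rangle_W\le\langle(h-t)^2\rangle_{\tilde W}$ for every real $t$;*
* *(ii) $\langle\cos h\rangle_W\ge e^{-\langle h^2\rangle_W/2}$;*
* *(iii) $\langle e^{\sum f_iX_i}\rangle_W\le e^{\sum f_i^2/2b_i}$ for real $f_i$.*

*The partition function of $W$ increases with each $J_j$.*

*Proof.* Consider $\mathcal K(U,V)=W(U-V)\tilde W(U+V)$. On the angles, this substitution preserves the uniform measure. A quadratic term contributes $F(U)+F(V)+(b-\tilde b)X(U)X(V)$ to the exponent, for some real function $F$. With $A(U)=X'(U)-\psi/2$, a cosine contributes

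$$
(J+\tilde J)\cos A(U)\cos A(V)+(J-\tilde J)\sin A(U)\sin A(V).
$$

Hence $\mathcal K$ is a positive semidefinite kernel. Part (i) follows from

$$
(h(U+V)-t)^2-h(U-V)^2=(2h(U)-t)(2h(V)-t).
$$

For $\tilde W=W$, the Cauchy-Schwarz inequality for $\mathcal K$, applied to $1$ and $e^{2ih}$, gives $\langle\cos h\rangle^4\le\langle\cos2h\rangle$. Thus $\langle\cos h\rangle\ge\langle\cos 2^{-k}h\rangle^{4^k}$, and $k\to\infty$ gives (ii).

Expanding each $e^{J\cos X'}$ in Fourier modes writes the partition function as a sum of nonnegative terms. It therefore increases with $J_j$, and inserting phases in the cosines cannot increase it. Completing the square in (iii) produces the Gaussian value, which is at most the stated bound, times such a ratio of partition functions. ∎

Let $\hat q=2\sin(q/2)$ and $\hat\omega=(2/\delta)\sin(\omega\delta/2)$. For all parameters,

$$
\frac{u\hat q^2+\hat\omega^2/u}{\pi K}\le\frac1{G(q,\omega)}\le\frac{u\hat q^2+\hat\omega^2/u}{\pi K}+\frac{2\alpha}{\pi^2}\,\delta\sum_{\tau\neq0} D(\tau)(1-\cos\omega\tau).\tag{S1}
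$$

The first inequality is Lemma 1(i). For the second, let $h$ be a plane wave. Integration by parts and Cauchy-Schwarz give $|h|^4\le\langle|h\cdot\theta|^2\rangle\,\langle h^*\!\cdot S''h\rangle$, and we bound the cosines in the Hessian $S''$ by one.

The last term of (S1) is at most $C\alpha|\omega|^s$ for $|\omega|\le1$. This proves the lower bound in (5). Since (S1) also gives $G\le C/q^2$, it remains to prove $G\le C/(\alpha|\omega|^s)$ and the bound on the variance.

## 2. Comparison with an estimation problem

Let $\Lambda$ be a free box tiled by copies of a starting box $P_0$. Fix $0\le\alpha'\le\alpha/2$ and $0<a\le1$. Consider the following experiment.

1. In each tile, independently, draw $\theta$ from the free measure at coupling $\alpha'$. Give its mean an independent $N(0,R^2)$ law.
2. On each bond $e$ joining two tiles, observe $y_e$, equal to $\nabla_e\theta$ plus an independent $N(0,1/b_e)$ noise.
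3. Perform a finite sequence of *probes*. Each has a predetermined support $I$ within one column, and returns
$$
Y=|\mathcal A+\Xi|^2,\qquad \mathcal A=\sum_{z\in I}A_ze^{i\theta(z)},\qquad |A_z|\le\frac{\sqrt a}{2|I|}.
$$
Here $\Xi$ is a fresh complex Gaussian with $\mathbb E|\Xi|^2=1$. The coefficients $A_z$ may depend on earlier observations and on independent randomness.

**Lemma 2.** *Suppose that, for all $z\ne z'$,*

$$
\sum_{\text{probes with }z,z'\in I}\frac{3a}{|I|^2}\le J(z,z').\tag{S2}
$$

*Let the coefficients of $h$ sum to zero. If an estimator of $h\cdot\theta$ has mean square error at most $\mathcal R$ for every $R$, then $\langle|h\cdot\theta|^2\rangle_\Lambda\le\mathcal R$ at coupling $\alpha$.*

*Proof.* We may take $h$ real. The likelihood of a probe is

$$
e^{-Y-|\mathcal A|^2}I_0(2\sqrt Y|\mathcal A|),\qquad I_0(2\sqrt Y|\mathcal A|)=\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{2\sqrt Y\,\mathrm{Re}(e^{-i\psi}\mathcal A)} .
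$$

The posterior law of $\theta$ therefore has the form $\tilde W$. Let $\mathcal A^0$ be $\mathcal A$ with all coefficients equal to $\sqrt a/(2|I|)$. Define $W$ by setting all $y_e=0$ and replacing each likelihood by $e^{|\mathcal A^0|^2}I_0(2\sqrt Y|\mathcal A^0|)$.

Let $\mathcal V(\mathbf Y)$ be the variance of $h\cdot\theta$ under $W$, and let $\mathcal Z(\mathbf Y)$ be its partition function. By Lemma 1, $\mathcal R\ge\mathbb E\,\mathcal V(\mathbf Y)$. The same lemma shows that $\mathcal V$ decreases and $\mathcal Z$ increases in each $Y$.

Given $\theta$ and the past, $Y$ is a Poisson mixture of Gamma variables. Since $|\mathcal A|\le\frac12$,

$$
\mathbb P(Y>y)=e^{-y}\sum_{k\ge0}\frac{y^k}{k!}\,\mathbb P\big(\mathrm{Poisson}(|\mathcal A|^2)\ge k\big)\le e^{-y(1-|\mathcal A|^2)}\le e^{-y/2}.
$$

Successive quantile coupling gives $\mathbf Y\le\mathbf Y^*$, where the entries of $\mathbf Y^*$ are independent exponentials of mean 2. The Harris inequality for independent variables yields

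$$
\mathcal R\ge\mathbb E\,\mathcal V(\mathbf Y^*)\ge\frac{\mathbb E[\mathcal Z(\mathbf Y^*)\mathcal V(\mathbf Y^*)]}{\mathbb E\,\mathcal Z(\mathbf Y^*)} .
$$

Because $\mathbb E\,I_0(2\sqrt{Y^*}|\mathcal A^0|)=e^{2|\mathcal A^0|^2}$, the right side is the variance in a model with one factor $e^{3|\mathcal A^0|^2}$ per probe. This factor adds $3a/(2|I|^2)$ to the coupling of each pair in $I$. By (S2) and $\alpha'\le\alpha/2$, the total couplings are at most $J$. Apply Lemma 1(i) and let $R\to\infty$. ∎

Put $y_e=0$ on bonds inside a tile, and set $\zeta_e=\nabla_e\theta-y_e$ on all bonds. Independence and Lemma 1(iii) give

$$
\mathbb E\,e^{\sum f_e\zeta_e}\le e^{\sum f_e^2/2b_e}.\tag{S3}
$$

## 3. Construction of the estimator

We build a hierarchy of boxes, starting from $P_0$, whose duration is at least 1. On each box $P$ we construct an estimate $\hat\theta$ of $\theta-\bar\theta_P$, with error $\epsilon=\theta-\bar\theta_P-\hat\theta$. On $P_0$ we take $\hat\theta=0$. At every level, the errors of different boxes will be independent, identically distributed, symmetric in sign, and independent of the tile means.

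On $P_0$, set $\mu_z=\mathbb E\cos\epsilon(z)$, which is positive by Lemma 1(ii). Extend $\mu_z$ periodically and let $\mu=\min_z\mu_z$. For a box of any level, define

$$
M_x=\text{average of }e^{i\epsilon(z)}/\mu_z\text{ over column }x,\qquad m_x=\mathbb EM_x\in\mathbb R,
$$

$$
v=\max_x\|M_x-m_x\|_2,\qquad r=\max_{\rm rows}\|\text{row average of }\epsilon\|_2 .
$$

On $P_0$ we have $m_x=1$. Let $B$ bound all $\|M_x\|_8$ on $P_0$.

One step merges boxes of size $w\times\ell$ into a box of size $npw\times n'\ell$, where $n\ge7$ is odd and $n'\ge2$. The new box consists of $n'$ horizontal *strips*. Each strip consists of $n$ *groups* of $p$ old boxes. With $\alpha_*=\min(\alpha,\alpha^2)$, the three noise levels are

$$
t=(b_\tau w)^{-1/2},\qquad \nu=\mu^{-2}(\alpha_*\ell^{1-s}w)^{-1/2},\qquad\gamma=C_*\Big(\frac{Kw}{u\ell}\Big)^{1/2},
$$

where $C_*$ depends only on $n,p,n',B$.

**Lemma 3.** *Assume $\min_xm_x\ge\frac12$. There is an estimator on the new box whose error, on an old box $P$ in strip $j$, is $\epsilon+g_P+e_j$. Here $g_P$ and $e_j$ are constant on $P$, and $\|\max_P|g_P|\|_{n+1}\le\gamma$. The quantity $E=\max_j\|e_j\|_4$ satisfies*

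$$
E\le Cn'\Big[\frac v{\sqrt p}+\nu+\gamma+\Big(\frac{r+t}{\sqrt p}+\gamma\Big)^{(n+1)/4}\Big].\tag{S4}
$$

*If $E,\gamma\le1$, then*

$$
\|M_x^{\rm new}-m_x\|_2\le\Delta:=\frac{2v}{\sqrt{n'}}+Cn'(\gamma+E^{3/2}),\qquad r^{\rm new}\le\frac r{\sqrt{np}}+E+\gamma.\tag{S5}
$$

*The constant $C$ depends only on $n,B,d_-$. The bound $\|M_x\|_8\le B$ is preserved, and the probes of all steps together satisfy (S2).*

In particular, $v^{\rm new}\le\Delta$ and $|m_x^{\rm new}-m_x|\le\Delta$.

*Proof.* **Horizontal offsets.** The difference $\bar\theta_P-\bar\theta_{\rm strip}$ equals $\sum f_e\nabla_e\theta$ over the horizontal bonds of the strip, with $|f_e|\le\delta/\ell$. Estimate it by $o_P=\sum f_ey_e$. By (S3), the error $g_P=\sum f_e\zeta_e$ is sub-Gaussian with variance parameter at most $4\pi Knpw/(u\ell)$. This gives the bound on $g:=\max_P|g_P|$.

Now fix two consecutive strips, and let $H$ be the upper mean minus the lower mean. We estimate $H$ roughly as a real number, then accurately modulo $2\pi$.

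**Rough estimate.** Take a bond $e=(z,z')$ across the interface, with $z\in P$ and $z'\in P'$. Then

$$
y_e-(\hat\theta(z')+o_{P'})+(\hat\theta(z)+o_P)=H+\epsilon(z')-\epsilon(z)-\zeta_e+g_{P'}-g_P .
$$

Average over the columns of each group and take the median over the $n$ groups. Call the result $H+\mathsf R$. The group averages of $\epsilon(z')-\epsilon(z)-\zeta_e$ are independent, with $L^2$ norm at most $(2r+t)/\sqrt p$.

For independent variables $X_1,\dots,X_n$,

$$
\big\|\operatorname{med}_l|X_l|\big\|_{n+1}\le2\max_l\|X_l\|_2.\tag{S6}
$$

Indeed, the $(n+1)$th power of the median is at most the sum of $\prod_{l\in\mathcal S}X_l^2$ over sets $\mathcal S$ of size $(n+1)/2$. It follows that

$$
\|\mathsf R\,\mathbf 1_{|\mathsf R|\ge1}\|_4\le\|\mathsf R\|_{n+1}^{(n+1)/4}\le C\Big(\frac{r+t}{\sqrt p}+\gamma\Big)^{(n+1)/4}.\tag{S7}
$$

**Probes.** Let $\kappa=\min(1,d_-/54\pi^2)$, and set

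$$
a=\min(1,\kappa\alpha),\qquad N=\lfloor\max(1,\kappa\alpha)\,\ell^{1-s}\rfloor .
$$

Then $aN\le\kappa\alpha\ell^{1-s}$ and $a^2N\ge\kappa^2\alpha_*\ell^{1-s}/2$.

For each pair $P,P'$ facing each other across the interface, perform $N$ probes in each column. The support $I$ is that column of $P\cup P'$. Take

$$
A_z=\frac{\sqrt a\,\mu}{2|I|\mu_z}\,e^{-i\hat\theta(z)},
$$

multiplied on $P'$ by $e^{i\varphi}$, where $\varphi$ is a fresh uniform angle.

Two sites at time distance $d$ lie in at most $2N$ supports of a given step, and only if $2\ell>d$. Durations at least double at each step. The left side of (S2) is therefore at most

$$
\tfrac32\kappa\alpha\delta^2\sum_{\ell:\,2\ell>d}\ell^{-1-s}\le27\kappa\alpha\delta^2(1+d)^{-1-s}\le J .
$$

Put $\varphi'=\varphi+\bar\theta_{P'}-\bar\theta_P$ and $\Xi'=e^{-i\bar\theta_P}\Xi$. These variables have the same law as $(\varphi,\Xi)$ and are independent of $\theta$ and of all other noise. In terms of them,

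$$
Y=\big|\tfrac14\sqrt a\,\mu\,(M_x+e^{i\varphi'}M'_x)+\Xi'\big|^2 ,
$$

where $M'_x$ refers to $P'$. Given the old errors, $16e^{-i\varphi'}Y/(a\mu^2)$ has mean $M_x^*M_x'$ and variance at most $C/(a^2\mu^4)$.

Let $\hat Z_P$ be the average of this variable over the $Nw$ probes of the pair. Let $Z_P$ be the average of $M_x^*M'_x$ over $x$, and let $\bar Z=\mathbb EZ_P$. The boxes $P$ and $P'$ are independent, so

$$
\bar Z\ge\tfrac14,\qquad\|Z_P-\bar Z\|_2\le2Bv,\qquad\|Z_P\|_8\le B^2,\qquad\|\hat Z_P-Z_P\|_2\le C\nu .
$$

**Accurate estimate.** Average the observable $16e^{-i\varphi-i(o_{P'}-o_P)}Y/(a\mu^2)$ over all probes of group $l$. The result is $e^{iH}Q_l$, where

$$
Q_l=\operatorname*{avg}_{P\in l}\,e^{i(g_{P'}-g_P)}\hat Z_P .
$$

We have $|Q_l-\bar Z|\le X_l+2g\max_P|Z_P|$, with

$$
X_l=\operatorname*{avg}_{P\in l}|\hat Z_P-Z_P|+\Big|\operatorname*{avg}_{P\in l}Z_P-\bar Z\Big| .
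$$

The $X_l$ are independent, and $\|X_l\|_2\le C(\nu+v/\sqrt p)$. By Hölder's inequality, $\|g\max_P|Z_P|\|_4\le\gamma$ for a suitable $C_*$.

The angle $\beta_l=\arg Q_l\in(-\pi,\pi]$ satisfies $|\beta_l|\le\pi|Q_l-\bar Z|/\bar Z$. We observe $H+\beta_l$ modulo $2\pi$. Choose its representative nearest to the rough estimate $H+\mathsf R$. If $|\mathsf R|<1$ and $|\beta_l|<2$, the error of this representative is $\beta_l$. In every case the error is at most $|\mathsf R|+\pi$ in modulus. It is therefore bounded by

$$
3|\beta_l|+5|\mathsf R|\mathbf 1_{|\mathsf R|\ge1}.
$$

Estimate $H$ by the median of the $n$ representatives. By (S6) and (S7), the $L^4$ error is at most $C$ times the bracket in (S4).

The offset of strip $j$ from the mean of the new box is a linear combination of the $n'-1$ differences $H$, with coefficients of modulus at most one. Substituting their estimates gives errors $e_j$ that obey (S4) and $\sum_je_j=0$. The new estimator is $\hat\theta$ plus the two estimated offsets.

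All errors are functions of the variables attached to the new box: the tile errors, the bond noises and the pairs $(\varphi',\Xi')$. They change sign when the first two change sign and $(\varphi',\Xi')\to(-\varphi',\Xi'^*)$. Ties in the construction have probability zero. This proves the independence and symmetry properties stated above.

**New error parameters.** Fix a column. Let $M_{x,j}$ be its old average in strip $j$, let $F_j=M_{x,j}-m_x$, and let $\chi_j=e_j+g_P$ for the box $P$ that contains it. Then $M_x^{\rm new}=\operatorname{avg}_je^{i\chi_j}M_{x,j}$, which preserves the bound $B$. Since $\sum_j e_j=0$,

$$
M_x^{\rm new}-m_x=\operatorname*{avg}_jF_j+m_x\operatorname*{avg}_j(e^{i\chi_j}-1-ie_j)+\operatorname*{avg}_j(e^{i\chi_j}-1)F_j .
$$

The first term has $L^2$ norm at most $v/\sqrt{n'}$, by independence. The second has norm at most $B(\gamma+E^2/2)$. For the third, interpolation between $L^2$ and $L^8$ gives $\|F_j\|_4\le v^{1/3}(2B)^{2/3}$. By the Hölder and Young inequalities, its norm is at most

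$$
(E+\gamma)v^{1/3}(2B)^{2/3}\le v/\sqrt{n'}+Cn'^{1/4}(E+\gamma)^{3/2}.
$$

This proves the first bound in (S5). The second holds because a new row averages $np$ independent centred old rows. ∎

## 4. Calculation of the propagator

For the repeated steps, we choose

$$
\varrho=\lceil3/s\rceil,\qquad n=8\varrho+11,\qquad p=1,\qquad n'=n^{\varrho}.
$$

**Lemma 4.** *There is $\eta=\eta(s,B,d_-)>0$ with the following property. If at some level $\min_xm_x\ge\frac34$ and $v,r,t,\gamma,\nu\le\eta^2$, then*

$$
G(q,\omega)\le C\big(\alpha_*^{-1}|\omega|^{-s}+|\omega|^{-s'}\big)\qquad(0<|\omega|\le1),\tag{S8}
$$

*where $s'=s-1/(2\varrho)$. Also, $\langle(\theta(z)-\theta(z'))^2\rangle\le C$ in infinite volume. Besides the fixed parameters, $C$ depends only on bounds for $B$, $1/\mu$, the size of the box at that level, and $\max_z\|\epsilon(z)\|_2$ there.*

*Proof.* **Iteration.** Number the levels from the given one, and set

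$$
\lambda=n^{-[1+\varrho(1-s)]/2},\qquad\lambda_1=\lambda n^{-1/4}.
$$

Each step multiplies $\nu$ by $\lambda$, $t$ by $n^{-1/2}$, and $\gamma$ by $n^{-(\varrho-1)/2}$. Since $\varrho s\ge3$ and $n\ge35$,

$$
n^{-(\varrho-1)/2}\le\lambda_1,\qquad \frac2{\sqrt{n'}}\le\frac{\lambda_1}2,\qquad\lambda^{3/2}\le\lambda_1,\qquad n^{-(n+1)/16}\le\lambda_1 .
$$

We prove by induction that

$$
v_k\le\eta\lambda_1^k,\qquad r_k\le\eta^{1/2}n^{-k/4},\qquad \min_xm_x\ge\tfrac34-\eta\sum_{i=1}^k\lambda_1^i\ge\tfrac12 .
$$

At level $k$, the last term in the bracket of (S4) is at most $(3\eta^{1/2})^{(n+1)/4}\lambda_1^k$. This is at most $\eta\lambda_1^k$ for small $\eta$. Hence

$$
E_k+\gamma_k\le C(\nu_k+\eta\lambda_1^k)\le2C\eta\lambda^k.\tag{S9}
$$

For small $\eta$, Eq. (S5) then gives

$$
\Delta_k\le\tfrac12\eta\lambda_1^{k+1}+C'\eta^{3/2}\lambda_1^k\le\eta\lambda_1^{k+1},
$$

$$
r_{k+1}\le\eta^{1/2}n^{-k/4-1/2}+2C\eta n^{-k/2}\le\eta^{1/2}n^{-(k+1)/4}.
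$$

This closes the induction.

The bounds (S9) are summable, so $\|\epsilon(z)\|_2$ is bounded uniformly in the level and in $z$. Any two sites lie in a translate of a box of some level. Lemmas 1(i) and 2 therefore give the bound on the variance.

**Plane waves.** Let $h(z)=e^{i(qx+\omega\tau)}$, and let $\Lambda$ be a box of high level, with area $|\Lambda|=w\ell$. Its error is the level-0 error plus the increments $g_P+e_j$ of each step.

The increment of step $k$ is constant on boxes of level $k$. It is centred and independent between boxes of level $k+1$. On a box $P$ of level $k$, we have $|\delta\sum_Ph|\le w_k\min(\ell_k,\pi/|\omega|)$. Therefore

$$
|\Lambda|^{-1/2}\Big\|\delta\sum_\Lambda h\,\epsilon\Big\|_2\le C+C\sum_k(E_k+\gamma_k)(w_k\ell_k)^{1/2}\min\Big(1,\frac1{|\omega|\ell_k}\Big).
$$

By (S9),

$$
(E_k+\gamma_k)(w_k\ell_k)^{1/2}\le C\big(\alpha_*^{-1/2}\ell_k^{s/2}+\ell_k^{s'/2}\big).
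$$

Since $0<s'<s\le1$, the sum is geometric on both sides of $\ell_k=1/|\omega|$. We obtain

$$
|\Lambda|^{-1}\Big\|\delta\sum_\Lambda h\,\epsilon\Big\|_2^2\le C\big(\alpha_*^{-1}|\omega|^{-s}+|\omega|^{-s'}\big).\tag{S10}
$$

**Passage to the torus.** Summation by parts gives $\delta\sum h\theta=\sum f_e\nabla_e\theta$ over vertical bonds, with $|f_e|\le2/|\omega|$. Pack the torus with disjoint copies of $\Lambda$. The vertical bonds not inside a copy form a fraction $\delta/\ell+o(1)$ of the total. By Lemma 1(iii), their contribution has variance at most $CL\beta\,\omega^{-2}(1/\ell+o(1))$.

The bonds inside one copy give a form $h_\Lambda\cdot\theta$ whose coefficients sum to zero. Send all couplings outside the copies to zero. By Lemma 1(i), the variance of the sum of these forms is at most the sum of their variances in free boxes. By Lemma 2, each of these is at most $\|h_\Lambda\cdot\epsilon\|_2^2$.

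The coefficients $h_\Lambda$ differ from $\delta h$ only on the top and bottom rows, by at most $2/|\omega|$. This changes $\|h_\Lambda\cdot\epsilon\|_2$ by at most $Cw/|\omega|$, which is $o(|\Lambda|^{1/2})$ because $w/\ell\to0$ along the hierarchy. Let $L,\beta\to\infty$, and then let the level of $\Lambda$ tend to infinity. Eq. (S10) gives (S8). ∎

For small enough $|\omega|$, the first term of (S8) dominates. Theorem 1 thus follows once the hypothesis of Lemma 4 is verified.

## 5. Choice of the starting box

### A finite-size criterion

**Lemma 5.** *For every $V$ there is $T\ge1$, independent of $\delta$, with the following property. Suppose that a free box with $\ell_0\ge Tw_0$ satisfies*

$$
\max_z\langle(\theta(z)-\bar\theta)^2\rangle\le V
$$

*at coupling $\alpha'$. Then, for all $\alpha\ge\max(T,2\alpha')$, the hypothesis of Lemma 4 holds after one step.*

*Proof.* Take this box as $P_0$. Lemma 1(ii) gives $\mu\ge e^{-V/2}$, so we can take $B=e^{V/2}$. Initially,

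$$
v\le B,\qquad r\le\sqrt V,\qquad t\le\sqrt{4\pi Ku},\qquad\nu\le e^VT^{-1/2},\qquad\gamma\le C_*(K/uT)^{1/2}.
$$

Apply Lemma 3 with $n$ as in Section 4. First choose $n'$ so that $2B/\sqrt{n'}$ is small, then take $p$ large, and finally take $T$ large. By (S4) and (S5), this makes $E$, $\Delta$ and $r^{\rm new}$ as small as required. The same choices make the new $t$, $\gamma$ and $\nu$ small. ∎

The starting box and $\alpha'$ stay fixed as $\alpha$ increases. This is why $c_2$ is independent of $\alpha$ in cases (a) and (b).

### Case (a): small time step

Take $V=1$, and let $P_0$ be a single column of duration $\ell_0\in[T,T+1]$. Let $\mathcal E$ be the average of $1-\cos(\theta_\tau-\theta_{\tau'})$ over all $\tau,\tau'$.

Up to a constant, the bath action is $\alpha'\mathcal H$, where $C^{-1}\mathcal E\le\mathcal H\le C\mathcal E$ uniformly in $\delta$. Let $\mathbb E_0$ denote the Gaussian measure, which is a sampled Brownian motion. Convexity of the logarithm of the partition function gives, for every $\varepsilon>0$,

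$$
\langle\mathcal H\rangle\le-\frac1{\alpha'}\ln\mathbb E_0e^{-\alpha'\mathcal H}\le C\varepsilon^2-\frac1{\alpha'}\ln\mathbb P_0(\max\theta-\min\theta\le\varepsilon).
$$

The last probability is bounded below uniformly in $\delta$. Hence $\langle\mathcal E\rangle\to0$ as $\alpha'\to\infty$, uniformly in $\delta$.

For $\delta\le\delta_0$, divide the column into cells of duration between $\delta_0$ and $4\delta_0$. Let $X$ be an increment of $\theta$ within one cell or between adjacent cells. By Lemma 1(iii), $X$ is sub-Gaussian with variance parameter $C\delta_0$. Separating $|X|\le\pi$ from $|X|>\pi$ gives

$$
\langle X^2\rangle\le\tfrac{\pi^2}2\langle1-\cos X\rangle+Ce^{-1/(C\delta_0)}.
$$

Average this over pairs of sites in adjacent cells, and add the differences between successive cell means. This yields

$$
\|\theta_\tau-\bar\theta\|_2\le C\sqrt{\delta_0}+\frac{C}{\delta_0}\Big(\frac{\langle\mathcal E\rangle}{\delta_0^2}+e^{-1/(C\delta_0)}\Big)^{1/2}.
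$$

Choose $\delta_0$ small and then $\alpha'$ large. The right side is at most 1, and Lemma 5 applies.

### Case (b): the unit lattice

Take a box with $w$ columns and $w^2$ rows, and put $\vartheta=\pi/2K>\ln3$. As $\alpha'\to\infty$, Laplace's method shows that the measure and its moments converge to those of

$$
\theta(x,\tau)=2\pi\big[\xi(x,\tau)+t_x\big],\qquad\xi\in\mathbb Z,\qquad c_x=t_{x+1}-t_x\in[-\tfrac12,\tfrac12).
$$

The limiting weight is $\exp[-\vartheta\sum_e(\nabla_e(\xi+t))^2]$, with Lebesgue measure on the $c_x$. We show that the variance in Lemma 5 is bounded independently of $w$.

**The offsets are small.** Let $Z(c)$ be the sum of the weight over $\xi$ modulo constants. The symmetry $\xi\to-\xi$ gives

$$
Z(c)\ge e^{-\vartheta w^2\sum c_x^2}Z(0).
$$

The ratio $Z(c)/Z(0)$ decreases in each Gaussian bond coupling (compare [11]). Indeed, its logarithmic derivative is proportional to $\langle(\nabla_e\theta)^2\rangle_0-\langle(\nabla_e\theta)^2\rangle_c$. This is nonpositive by Lemma 1(i), with infinite cosine couplings on all bonds.

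Remove the vertical bonds outside the first column. The remaining graph is a tree, so

$$
\frac{Z(c)}{Z(0)}\le\prod_x\Big[\frac{\Theta(c_x)}{\Theta(0)}\Big]^{w^2},\qquad\Theta(c)=\sum_{k\in\mathbb Z}e^{-\vartheta(k+c)^2}.
$$

Poisson summation gives $\Theta(c)<\Theta(0)$ for $c\notin\mathbb Z$. Fix $\varepsilon>0$ with $\vartheta'=\vartheta(1-2\varepsilon)>\ln3$. The two bounds on $Z(c)$ imply

$$
\mathbb P(\max_x|c_x|>\varepsilon)\le(Cw)^we^{-w^2/C}.
$$

Fourth moments of increments of $\theta$ are polynomially bounded in $w$, by Lemma 1(iii). This event therefore contributes $o(1)$ to their second moments.

**Peierls bound.** Condition on $c$ with $\max|c_x|\le\varepsilon$, and fix two sites $z,z'$. For each integer $j$ with $\xi(z')<j\le\xi(z)$, take the component of $\{\xi\ge j\}$ containing $z$. Enlarge it by all components of its complement that do not contain $z'$, and call the result $U_j$. Its edge boundary is a minimal cut separating $z$ from $z'$. Across this cut, $\xi\ge j$ inside and $\xi<j$ outside.

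Subtract $\sum_j\mathbf 1_{U_j}$ from $\xi$. An edge lying in $k$ cuts has an inward increment $d\ge k$. Its energy decreases by

$$
\vartheta\big[(d+c)^2-(d-k+c)^2\big]\ge\vartheta'k,
$$

where $c=\pm c_x$ on horizontal edges and $c=0$ on vertical ones. For a given multiset of cuts, this map is injective. Summing over multisets,

$$
\mathbb E\big[2^{(\xi(z)-\xi(z'))_+}\,\big|\,c\big]\le\prod_{\mathcal C}\big(1-2e^{-\vartheta'|\mathcal C|}\big)^{-1},
$$

where $\mathcal C$ ranges over minimal cuts separating $z$ from $z'$.

Each such cut is a simple dual loop, or a simple dual path with both ends on the boundary. There are at most $Ck^33^k$ of length $k$. To see this, note that for $k<w$ the cut passes within distance $Ck$ of $z$ or $z'$, while for $k\ge w$ there are only $O(w^3)$ starting edges. Since $\vartheta'>\ln3$, the product is bounded independently of $w$.

Thus increments of $\theta$ within a column have bounded variance. By Lemma 1(iii), a column mean differs from the box mean with variance at most $C/w$. We obtain a bound $V$ independent of $w$. Choose $w\ge T(V+1)$, and then choose $\alpha'$ so large that the variance is at most $V+1$. Lemma 5 applies.

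### Case (c): arbitrarily weak baths

Take $\alpha'=0$ and a box of $w$ columns with duration $\ell_0\in[w,w+1]$. In this case the constants $C$ are independent of $K$, $\alpha$, $w$ and $\delta$.

The error $\epsilon=\theta-\bar\theta$ is Gaussian. Expand it in the cosine eigenmodes of the free box. Its covariance within one column is

$$
\Gamma(\tau,\tau')=\sum_{k\ge0}\Gamma_k\,\mathrm c_k(\tau)\,\mathrm c_k(\tau'),
$$

where the $\mathrm c_k$ are orthogonal cosines bounded by one. Summing over the horizontal modes gives

$$
0\le\Gamma_k\le CK\!\!\sum_{\substack{0\le j<w\\(j,k)\ne(0,0)}}\!\!\frac1{j^2+k^2}\le C'K\min\Big(\frac1{1+k},\frac w{k^2}\Big).
$$

It follows that $\Gamma(\tau,\tau)\le CK\ln(2w)$, and hence $\mu\ge(2w)^{-CK}$.

For $\tau,\tau'$ uniform in the column and $p\ge2$, the Hausdorff-Young inequality gives

$$
\|\Gamma\|_p\le\|(\Gamma_k)\|_{\ell^{p/(p-1)}}\le CKp .
$$

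Expanding the exponential, we find that the average of $e^{28|\Gamma|}$ is at most $1+CK$ for small $K$.

Here $\mu_z=e^{-\Gamma(\tau,\tau)/2}$. Gaussian integration, with Hölder's inequality over the 28 pairs among eight points, gives

$$
\mathbb E|M_x-1|^2=\operatorname{avg}(e^\Gamma-1)\le CK,\qquad\mathbb E|M_x|^8\le\operatorname{avg}e^{28|\Gamma|}\le1+CK .
$$

We may therefore take $B=2$, and $v\le C\sqrt K$. Lemma 1(iii) gives $r\le C\sqrt K$. By their definitions, $t,\gamma\le C\sqrt K$ as well. Finally,

$$
\nu\le\alpha_*^{-1/2}(2w)^{CK}w^{-1/2}.
$$

Choose $K_0$ so that $v,r,t,\gamma\le\eta^2$ and $CK_0<\frac12$. For any $\alpha>0$, a large enough $w$ then gives $\nu\le\eta^2$. Lemma 4 applies directly. This completes the proof of Theorem 1. ∎

## 6. Results for large $K$

We prove Theorem 2. Let $\delta=u=1$. Add a coupling $J_0\cos\nabla_e\theta$ on every bond and let $J_0\to\infty$. By Lemma 1(i), this can only decrease $G$.

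In the limit, $\phi=\pi\xi$ up to a global shift, with $\xi$ integer-valued. The bath term is then constant, and the weight is $\exp[-\frac{\pi}{2K}\sum_e(\nabla_e\xi)^2]$.

We use the Fröhlich-Spencer bound [12], in the form of Theorem 1.1 of [13]. It states that there is a universal $b_0>0$ with the following property. For the weight $\exp[-\frac b2\sum_e(\nabla_e\xi)^2]$ on a square torus of even side, with $b<b_0$, every real $f$ of zero sum satisfies

$$
\mathbb E\,e^{f\cdot\xi}\ge\exp\Big[\frac{f\cdot(-\nabla^2)^{-1}f}{4b}\Big].
$$

Take $b=\pi/K<b_0$ and expand to second order in $f$. For every $\alpha\ge0$, this gives

$$
G(q,\omega)\ge\frac{\pi K}{2(\hat q^2+\hat\omega^2)},
$$

which is Theorem 2. ∎
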